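\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\title{Uniqueness of self-interaction mass and the mass of the neutrino}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pacs{11.15.Tk}{Other nonperturbative techniques}
\pacs{11.30.Rd}{Chiral symmetries}
\pacs{14.60.Pq}{Neutrino mass and mixing}
\abstract{
The proposal that fermions owe their mass to virtual gauge bosons is
examined with all rainbow diagrams summed and both dressing functions
retained. For any finite cutoff, any coupling strength and any
covariant gauge $\xi\ge0$, the equations are proved to have exactly one
stable solution, up to chiral reflection. All excited solutions are
therefore unstable and cannot label fermion generations. For a lepton
doublet with vector couplings, in Feynman gauge, the ratio of the
Euclidean neutrino and electron masses is proved to exceed $0.137$,
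whatever the cutoff and however strong an added isotriplet interaction.
Under a mild further condition it lies between $0.8$ and $1.25$.
This replaces the second-order estimate $0.291\times10^{-5}$.
}
\begin{document}
\maketitle

\section{Self-interaction mass reconsidered}
\par The standard model accommodates each charged fermion mass with a
fitted Yukawa coupling, and in its minimal form leaves neutrinos
massless. Nesbet\cite{NES07} proposed a more economical scheme. Both
chiralities of a lepton belong to SU(2) doublets, Yukawa couplings are
absent, and mass comes from gauge boson loops, with the requirement that
the mass inside a loop agree with the mass it produces. A second-order
calculation gave a neutrino mass of $0.291\times10^{-5}$ electron
masses, or 1.49\,eV. Further eigenvalues of the mass operator were
suggested as the origin of heavier generations. The direct limit has
since fallen to 0.45\,eV\cite{KAT25}. This alone does not dispose of the
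scheme, because the estimate scales as the square of an assumed cutoff.

\par Imposed at every momentum, the consistency requirement is the
rainbow Dyson-Schwinger equation, a nonlinear system for two functions
$A$ and $B$. That it generates mass only at strong coupling has been
understood since Maskawa and Nakajima\cite{MAN74,FUK76}.
Watanabe\cite{WAT12} proved existence and nonexistence, in separate
ranges of coupling, for a reduction to one function. For the coupled
system in Landau gauge, with the cutoff removed, Roberts\cite{ROB26}
recently obtained positive solutions under auxiliary inequalities that
must be checked for each kernel. That work does not treat uniqueness or
prove stability.

\par Solutions are in fact numerous, and those with nodes have been
proposed as fermion generations\cite{LCS06,PAL07}. Wang
{\it et al.}\cite{WAN12} charted the solutions of several model kernels
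numerically and found only the regular positive one to be stable.
For a vector-like doublet, the perturbative mass splitting is finite and
known\cite{THW98}. Gap equations coupling neutrinos to charged leptons
were studied approximately in ref.\cite{XUE97}.

\par Two main results are derived here. The first is that any two
distinct solutions of the full rainbow system satisfy $rr'\ge1$, where
$r$ is the norm of the ladder kernel and $r\le1$ is the condition for
stability. With its case of equality, this turns the numerical finding
of ref.\cite{WAN12} into a theorem for positive rainbow interactions,
including zero bare mass and any number of flavors. The second is a
two-sided bound on the ratio of neutrino to electron mass that needs no
expansion in the coupling and does not involve the cutoff. It is a
quantitative counterpart, for this truncation, of the Vafa-Witten
theorem that vector symmetries do not break spontaneously\cite{VAW84}.

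\par Several tools are borrowed from random matrix theory, where rainbow
sums also occur. For strictly positive bare masses, existence and
uniqueness of a positive solution is an instance of a theorem of Helton,
Rashidi Far and Speicher\cite{HRS07}. The contraction estimate, the
symmetrized kernel and the $L^2$ bound used below follow Ajanki,
Erd\H{o}s and Kr\"uger\cite{AEK17}. Comparison of two positive solutions
by the Schwarz inequality is also familiar there\cite{SIB95}. The new
steps are the treatment of solutions of arbitrary sign, the
classification at zero bare mass, and the mass bounds. The borrowed
steps are proved as well, so that the argument is self-contained.

\section{Definition of the model}
\par Momenta are Euclidean and Dirac matrices are Hermitian. Fermion
momenta are restricted to $|p|\le\Lambda$, with $\Lambda$ finite but
arbitrary. For finitely many flavors $j$ with bare masses $m_j\ge0$,
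\begin{align}\label{DS}
S_j^{-1}(p)={}&i\gamma\cdot p+m_j\nonumber\\
&+\sum_l\int\!\frac{d^4k}{(2\pi)^4}
D^{jl}_{\mu\nu}(q)\gamma_\mu S_l(k)\gamma_\nu,
\end{align}
where $q=p-k$. Pure self-interaction mass corresponds to $m=0$, meaning
that all $m_j$ vanish. The interaction $D^{jl}=D^{lj}$ includes the
coupling constants. Each component has the form
$d_T(q^2)(\delta_{\mu\nu}-\hat q_\mu\hat q_\nu)
+d_L(q^2)\hat q_\mu\hat q_\nu$. It is assumed only that, for some
positive constants $c_1,c_2$ and for $0<|q|\le2\Lambda$,
\begin{equation}\label{hyp}
c_1\le d_T\le c_2/q^2,\qquad 0\le d_L\le c_2/q^2 .
\end{equation}
This admits massive or massless bosons in any $R_\xi$ gauge with
$0\le\xi<\infty$, Feynman cutoff factors, and both rainbow kernels of
ref.\cite{WAN12}. A wave-function renormalization constant can be
absorbed by rescaling $S$. Solutions are always compared at fixed bare
parameters.

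\par Write $S^{-1}=i\gamma\cdot p\,A+B$, with $A$ and $B$ real functions
of flavor and $|p|$. In scalar formulas $p$ and $k$ denote magnitudes,
and $x=p^2$, $y=k^2$. Define
\begin{equation}
a=pA,\qquad z=B+ia,\qquad u=1/z=\sigma-iv,
\end{equation}
so that $\sigma=B|u|^2$ and $v=a|u|^2$. An unadorned $\int$ includes the
flavor sum and the measure $d^4k/(2\pi)^4$, which reduces to
$y\,dy/16\pi^2$. The scalar product is $(f,h)=\int fh$. Relations between
functions are understood almost everywhere.

\par Dirac traces reduce Eq.(\ref{DS}) to
\begin{equation}\label{gap}
z=Tz\equiv m+ip+K_0\sigma+iK_1v .
\end{equation}
With $\langle\cdots\rangle$ the average over directions of $k$, the
integral operators have kernels
\begin{equation}
K_0=\langle\tr D\rangle,\qquad
K_1=\langle\hat p\cdot(\tr D-2D)\hat k\rangle .
\end{equation}
A {\em solution} is any $z$ that satisfies Eq.(\ref{gap}) with $u$
square integrable. No sign is prescribed for $A$ or $B$, and the
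singularity $1/p$ of a massless propagator is allowed.

\par The matrix $\tr D-2D$ has eigenvalue $3d_T-d_L$ along $q$ and
$d_T+d_L$ in the transverse directions. Neither exceeds
$\tr D=3d_T+d_L$ in modulus, and the second is strictly smaller. Since
$k$ is parallel to $q$ only for a null set of directions, and
$\langle1/q^2\rangle=1/\max(x,y)$,
\begin{equation}\label{Kb}
|K_1|<K_0,\qquad 3c_1\le K_0\le\frac{4c_2}{\max(x,y)} .
\end{equation}
Both kernels are therefore Hilbert-Schmidt. Moreover $K_0$ is symmetric
and the function $K_01$ is bounded. Taking the modulus inside the
integral in Eq.(\ref{gap}) gives
\begin{equation}\label{basic}
|Tz-Tz'|\le K_0|u-u'| .
\end{equation}
Because $|K_1|<K_0$, this inequality is strict unless $v\equiv v'$.

\section{Algebraic formalism: stability as an eigenvalue}
\par Let a small pseudoscalar term $i\gamma_5\varphi$ be added to
$S^{-1}$. Since $S\gamma_5S=\gamma_5|u|^2$, the self-energy changes by
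$i\gamma_5K_0(|u|^2\varphi)$. This is the ladder Bethe-Salpeter kernel
at zero total momentum. Its symmetric form $F=|u|K_0|u|$ has norm
\begin{equation}\label{rdef}
r=\sup_{f\ge0}\frac{(|u|f,K_0|u|f)}{(f,f)},\qquad 0<r\le\infty .
\end{equation}
A solution is called {\em stable} if $r\le1$. If $r>1$, some fluctuation
is amplified at each rung and the ladder series for the response
diverges. This is the zero-momentum operator form of the susceptibility
criterion of ref.\cite{WAN12}. Variations of $A$ and $B$ need no
separate condition, since by Eq.(\ref{basic}) their linearized kernel is
dominated by $K_0|u|^2$.

\par Let $\phi$ be any positive function. Multiplying
$2hh'\le h^2\phi'/\phi+h'^2\phi/\phi'$ by $K_0$ and integrating, where
the prime here marks the second argument, gives the Schur test
\begin{equation}\label{schur}
(h,K_0h)\le\int h^2\,\frac{K_0\phi}{\phi}.
\end{equation}
Suppose a solution has $B\ge0$ and $B\not\equiv0$. Then
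$B\ge3c_1\int\sigma>0$ everywhere. The choice $\phi=\sigma$, $h=|u|f$
gives
\begin{equation}\label{pos}
r\le\sup\,(1-m/B)\le1 .
\end{equation}
Positive solutions are thus stable. If $m=0$, then $f=|u|B$ satisfies
$Ff=f$, so that $r=1$. This is the Goldstone mode.

\par Now let $z$ and $z'$ be any two distinct solutions, with $r$ and
$r'$ finite. Put $h=|u-u'|$, so that $|z-z'|=h/|uu'|$. Multiplying
Eq.(\ref{basic}) by $h$ and integrating,
\begin{equation}\label{I}
0<I\equiv\int\frac{h^2}{|uu'|}\le(h,K_0h)<\infty .
\end{equation}
Define $h_\pm=h|u/u'|^{\pm1/2}$. Then $h^2=h_+h_-$ and
$\int h_+^2/|u|^2=\int h_-^2/|u'|^2=I$. The Schwarz inequality for the
double integral with weight $K_0$, followed by Eq.(\ref{rdef}), gives
\begin{align}\label{chain}
I\le(h,K_0h)&\le(h_+,K_0h_+)^{1/2}(h_-,K_0h_-)^{1/2}\nonumber\\
&\le\sqrt{rr'}\,I .
\end{align}
Hence $rr'\ge1$.

\par If $rr'=1$, all three steps of Eq.(\ref{chain}) are equalities.
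By the last, $f=h_+/|u|$ maximizes Eq.(\ref{rdef}), so $Ff=rf$. The
kernel of $F$ is strictly positive, so $h>0$ everywhere. The first step
then forces equality in Eq.(\ref{basic}). Hence $v=v'$, and $a=a'$ by
Eq.(\ref{gap}). By the middle step $h_+/h_-=|u/u'|$ is constant.
The function $a$ cannot vanish identically, since $v=0$ would then give
$a=p$. Thus $a|u|^2=a|u'|^2$ fixes the constant to be 1, and
$B^2=B'^2$. Because $h>0$, this requires $B'=-B\neq0$ everywhere.
Adding the real parts of the two equations gives $m=0$.
The map $B\to-B$ will be called chiral reflection. This proves:

\par (I) {\em Any two distinct solutions satisfy}
\begin{equation}\label{rr}
rr'\ge1 .
\end{equation}
{\em Equality is possible only if $m=0$ and each is the chiral
reflection of the other.}

\par The cutoff entered this proof only to make $I$ finite. Statement (I)
remains true at $\Lambda=\infty$ whenever $d_T>0$, the integrals in
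Eq.(\ref{gap}) converge absolutely, and $\int|z-z'|^2|uu'|<\infty$.

\section{The stable solution}
\par A stable solution must still be constructed. Suppose first that
$\underline m=\min_jm_j>0$. The set of bounded $z$ with
$B\ge\underline m$ is mapped into itself by $T$. On this set
$K_0\sigma\le b\equiv\sup(K_01)/\underline m$, and therefore
\begin{equation}
K_0\sigma\le\beta\,\mathrm{Re}\,Tz,\qquad
\beta=b/(b+\underline m)<1 .
\end{equation}
Let $\Delta(z,z')=\sup|z-z'|/\sqrt{BB'}$. Then
$|u-u'|\le\Delta\sqrt{\sigma\sigma'}$. Eq.(\ref{basic}) and the Schwarz
inequality give $|Tz-Tz'|\le\Delta\sqrt{K_0\sigma\,K_0\sigma'}$, so that
\begin{equation}
\Delta(Tz,Tz')\le\beta\,\Delta(z,z') .
\end{equation}
The iterates of $z=m+ip$ have $B\le\max_jm_j+b$. Their successive
differences thus decrease geometrically in the supremum norm. The limit
is a positive solution, which is stable by Eq.(\ref{pos}).

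\par Vanishing bare masses are reached by compactness. For a stable
solution, the choice $f=|u|$ in Eq.(\ref{rdef}) gives
\begin{equation}\label{L2}
\int|u|^2\le\frac{1}{\inf K_0}\le\frac{1}{3c_1},
\end{equation}
independently of $m$. Let $z_n$ be stable solutions with $B_n\ge0$, for
bare masses that converge to $m$. The kernels may also vary with $n$,
provided that $c_1$ is fixed and that they converge to $K_0,K_1$ in
Hilbert-Schmidt norm. By Eq.(\ref{L2}), a subsequence of $u_n$ converges
weakly in $L^2$ to some $u=\sigma-iv$. The operators are compact, so
$z_n$ converges in norm to $z=m+ip+K_0\sigma+iK_1v$. A product of
strongly and weakly convergent factors converges weakly in $L^1$. Hence
$z_nu_n=1$ implies $zu=1$, and $z$ is a solution with $B\ge0$. Along a
further subsequence $z_n$, $u_n$ and the kernels converge almost
everywhere, and Fatou's lemma in Eq.(\ref{rdef}) gives $r\le1$.

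\par Bare masses $m_j+1/n$ now yield a stable solution for any $m\ge0$.
By (I) there is only one with $B\ge0$. All subsequences in the preceding
argument therefore have the same limit, which establishes continuity.
In summary:

\par (II) {\em For any $m_j\ge0$ and any interaction obeying
Eq.(\ref{hyp}), there is exactly one stable solution $z_*$ with $B\ge0$.
Either $B>0$ everywhere, or $m=0$ and $B\equiv0$. No other solution has
$B\ge0$ with $B\not\equiv0$. Apart from $z_*$ and, when $m=0$, its chiral
reflection, every solution has $r>1/r_*\ge1$. The solution $z_*$ depends
continuously, in $L^2$, on the bare masses and the kernels.}

\par In particular, every solution whose $B$ changes sign is unstable.
At $m=0$, mass is generated if and only if no solution with $B\equiv0$
is stable. The stable solution cannot jump as a coupling is varied, and
there are no metastable solutions in the sense of Eq.(\ref{rdef}).

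\section{Electron mass}
\par Consider now the doublet $(\nu,e)$ of ref.\cite{NES07}, with vector
couplings and a common bare mass $m\ge0$. As in the mass calculation of
that reference, Feynman gauge is used,
$D^{jl}_{\mu\nu}=\delta_{\mu\nu}d^{jl}$, and the {\it ad hoc} neutral
current term is omitted. The $W$ coupling is $g/\sqrt2$. The $Z$
couplings are $g/(2\cos\theta)$ and $-g\cos2\theta/(2\cos\theta)$, whose
squares differ by $e^2=g^2\sin^2\theta=4\pi\alpha$. Hence
\begin{equation}\label{dd}
d^{\nu\nu}=N,\qquad d^{\nu e}=W,\qquad d^{ee}=N+E,
\end{equation}
where, with $M_W=M_Z\cos\theta$,
\begin{gather}
N=\frac{g^2/(4\cos^2\theta)}{q^2+M_Z^2},\qquad
W=\frac{g^2/2}{q^2+M_W^2},\label{tree}\\
E=\frac{e^2}{q^2}-\frac{e^2}{q^2+M_Z^2}.\label{E}
\end{gather}
Only $E$ distinguishes the two leptons, and it falls as $1/q^4$.

\par A function $d(q^2)$ contributes to $K_0$ and $K_1$ the kernels
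\begin{equation}\label{d01}
d_0=4\langle d\rangle,\qquad
d_1=2\langle d\cos\omega\rangle
=\tfrac43pk\langle-d'\sin^2\omega\rangle .
\end{equation}
Here $\omega$ is the angle between the momenta and $d'$ is the
derivative with respect to $q^2$. The last form follows on integrating
by parts with the weight $\sin^2\omega$. If all $d^{jl}$ are
nonincreasing, then $K_1\ge0$ and $T$ preserves the inequality $a\ge p$.
The construction above then shows that $z_*$ has $A\ge1$, and so
$|u|\le1/p$.

\par For either lepton, Eqs.(\ref{dd})--(\ref{E}) give
$\sum_ld^{jl}\le C/q^2$, with $C=g^2/2+g^2/(4\cos^2\theta)$. For the
weight $\phi=k^{-3}$,
\begin{equation}
K_0\phi\le\frac{C}{4\pi^2}\int_0^\infty\frac{y^{-1/2}dy}{\max(x,y)}
=\frac{C}{\pi^2p}.
\end{equation}
Eq.(\ref{schur}) then implies $r_*\le C/\pi^2$. For $g=0.6524$,
$M_W=80.37$\,GeV and $M_Z=91.19$\,GeV, this is less than $0.036$.
A positive solution at $m=0$ would need $r_*=1$. With these couplings
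both leptons therefore remain massless at every $\Lambda$, as expected
from ref.\cite{MAN74}. The conclusion survives multiplication of each
boson propagator by its own Feynman factor
$\lambda^2/(q^2+M^2+\lambda^2)$, which leaves it decreasing and makes it
smaller.

\par Mass generation thus requires an additional interaction. A simple
example is the isotriplet contact term $N\to N+G$, $W\to W+2G$. It does
not alter $K_1$. If $z_*$ has $B\equiv0$, then
$p\le1/|u|\le p+K_1(1/k)$, so $\int|u|^2$ has a positive lower bound
independent of $G$. Since $K_0\ge4G$, this contradicts Eq.(\ref{L2}) at
large $G$. Mass is then generated, and by (II) it rises continuously
from zero. The next section allows a wide class of such additions.

\section{Mass of the neutrino}
\par Retain Eqs.(\ref{dd}) and (\ref{E}), but let $N$ and $W$ be any
functions of K\"all\'en-Lehmann form
\begin{equation}\label{KL}
d(q^2)=d_\infty+\int_{s>0}\frac{\rho(ds)}{q^2+s},
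\end{equation}
with $d_\infty\ge0$, $\rho\ge0$ and $0<d(0)<\infty$. Require that, for
some $\tau\ge1$,
\begin{equation}\label{tau}
\tau^{-1}\le W/N\le\tau,\qquad \tau^{-1}\le W'/N'\le\tau .
\end{equation}
For Eq.(\ref{tree}) both ratios lie between $2\cos^2\theta$ and
$2/\cos^2\theta$, so $\tau=2.6$ suffices. An isotriplet exchange
contributes to $W$ and $N$ in the ratio 2. The same $\tau$ therefore
allows any number of further massive triplets or triplet contact terms,
of arbitrary strength. By Eq.(\ref{d01}), the kernels $W_0,N_0$ agree
within a factor $\tau$, as do $W_1,N_1$.

\par Let $z_*$ have $B>0$, with mass functions $M_j=B_j/A_j$. Define the
Euclidean masses
\begin{equation}
\mu_j=\inf_p\sqrt{p^2+M_j(p)^2}.
\end{equation}
For a free fermion this is the rest mass. Assume $0<\mu_e\le M_Z$, and
put
\begin{equation}\label{eps}
\epsilon_0=\frac{\alpha}{\pi}(L+3),\qquad
\epsilon_1=\frac{\alpha}{4\pi}(L+4),
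\end{equation}
where $L=\ln(M_Z^2/\mu_e^2)$. Assume also $\epsilon_0<1$.
Eq.(\ref{gap}) reads
\begin{align}
B_\nu&=m+N_0\sigma_\nu+W_0\sigma_e,& B_e&=P+E_0\sigma_e,\nonumber\\
a_\nu&=p+N_1v_\nu+W_1v_e,& a_e&=Q+E_1v_e,\label{dbl}
\end{align}
where $P=m+N_0\sigma_e+W_0\sigma_\nu$ and $Q=p+N_1v_e+W_1v_\nu$.

\par The angular averages are known exactly. Let $H=H_s(x,y)$ be the
smaller root of
\begin{equation}\label{H}
(1-xH)(1-yH)=sH .
\end{equation}
The generating function of the Chebyshev polynomials $U_n$ gives
$1/(q^2+s)=H\sum_n(pkH)^nU_n(\cos\omega)$. A unit pole at $s$ therefore
has $d_0=4H_s$ and $d_1=pkH_s^2$. The root lies in
$0<H\le H_0=1/\max(x,y)$. In that interval the left side of
Eq.(\ref{H}) decreases with both $H$ and $x$. Thus $H_s$ is
nonincreasing in $x$, and $H_s\le H_s(0,y)=1/(y+s)$. For $s>0$, the
relation $1-xH=sH/(1-yH)$ then shows that $xH_s$ is nondecreasing.
The function $P$ is a positive superposition of constants and functions
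$H_s$, and inherits both monotonicity properties. Hence
\begin{equation}\label{harn}
P(k)\le P(p)\max(x,y)/y .
\end{equation}

\par The terms containing $E$ can now be bounded. For $s=M_Z^2$ put
$t=1-H_s\max(x,y)$, so that
\begin{equation}
E_0=\frac{4e^2t}{\max(x,y)},\qquad
E_1=\frac{e^2pk\,(2t-t^2)}{\max(x,y)^2}.
\end{equation}
Since $t$ is the smaller factor on the left of Eq.(\ref{H}),
$t^2\le sH_s$, and $0\le t\le\min(1,M_Z/\sqrt y)$. Splitting the range at
$\mu_e^2$ and $M_Z^2$ gives
\begin{equation}
\int\!\frac{t\,dy}{\max(y,\mu_e^2)}\le L+3,\quad
\int\!\frac{(2t-t^2)dy}{\max(y,\mu_e^2)}\le L+4 .
\end{equation}
Because $A\ge1$, both $|u_e|^2$ and $v_e/k$ are at most
$1/\max(y,\mu_e^2)$. It follows that $E_1v_e\le\epsilon_1p$ and, using
Eq.(\ref{harn}), that $E_0(|u_e|^2P)\le\epsilon_0P$. The number
$R=\sup B_e/P$ is finite, because $B_e$ is bounded and $P$ is bounded
away from zero. Since $\sigma_e=|u_e|^2B_e$, Eq.(\ref{dbl}) gives
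$R\le1+\epsilon_0R$. Therefore
\begin{equation}\label{PQ}
1\le\frac{B_e}{P}\le\frac{1}{1-\epsilon_0},\qquad
1\le\frac{a_e}{Q}\le1+\epsilon_1 .
\end{equation}
Interchanging $N$ and $W$ converts $P$ to $B_\nu$ and $Q$ to $a_\nu$.
Each pair thus agrees within a factor $\tau$, and at every momentum
\begin{equation}\label{crude}
\frac{1-\epsilon_0}{\tau^2}\le\frac{M_\nu}{M_e}\le\tau^2(1+\epsilon_1).
\end{equation}

\par A much narrower range follows from a contraction of ratios, of the
type introduced by Birkhoff\cite{BIR57}. Put $\kappa=(\tau-1)/(\tau+1)$,
so that $|N_n-W_n|\le\kappa(N_n+W_n)$ for $n=0,1$. Let $f_1,f_2>0$
satisfy $|\ln(f_1/f_2)|\le\ell$, or equivalently
$|f_1-f_2|\le(f_1+f_2)\tanh(\ell/2)$. For $c\ge0$ put
$V_1=c+N_nf_1+W_nf_2$ and $V_2=c+N_nf_2+W_nf_1$. Then
$V_1-V_2=(N_n-W_n)(f_1-f_2)$, and concavity of $\tanh$ gives
\begin{equation}
\frac{|V_1-V_2|}{V_1+V_2}\le\kappa\tanh\frac{\ell}{2}
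\le\tanh\frac{\kappa\ell}{2}.
\end{equation}
Equivalently,
\begin{equation}\label{birk}
|\ln(V_1/V_2)|\le\kappa\ell .
\end{equation}

\par Define $X=\sup|\ln(B_e/B_\nu)|$ and $Y=\sup|\ln(a_e/a_\nu)|$.
Both are finite, by the argument that gave Eq.(\ref{crude}). Let
$\bar M$ be the supremum of the two mass functions, and put
\begin{equation}\label{eta}
\eta=\bar M^2\,[N(0)+W(0)]/16\pi^2 .
\end{equation}
For either lepton, $0\le1/a-v\le B^2/a^3\le\bar M^2/k^3$. For a unit
pole at $s$, the kernel $d_1$ applied to $k^{-3}$ gives
\begin{equation}
\frac{p}{16\pi^2}\int H_s^2\,dy\le
\frac{p}{16\pi^2}\int_0^\infty\!\frac{dy}{(y+s)^2}
=\frac{p}{16\pi^2s}.
\end{equation}
Replacing $v_j$ by $1/a_j$ in the expressions for $Q$ and $a_\nu$ thus
raises each by at most $\eta p$, hence by a factor between 1 and
$1+\eta$. Eq.(\ref{birk}) applies to the modified pair with $\ell=Y$.
Together with Eq.(\ref{PQ}), this gives
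\begin{equation}\label{Y}
Y\le\kappa Y+\epsilon_1+\eta .
\end{equation}

\par Next, $|z_e/z_\nu|$ lies between $B_e/B_\nu$ and $a_e/a_\nu$. Since
$\sigma=B/|z|^2$, it follows that $|\ln(\sigma_e/\sigma_\nu)|\le X+2Y$.
Eq.(\ref{birk}) for the pair $P,B_\nu$, together with Eq.(\ref{PQ}),
gives
\begin{equation}\label{X}
X\le\kappa(X+2Y)-\ln(1-\epsilon_0).
\end{equation}
Now $|\ln(M_\nu/M_e)|\le X+Y$, while $1/(1-\kappa)=(\tau+1)/2$ and
$(1+\kappa)/(1-\kappa)=\tau$. Solving Eqs.(\ref{Y}) and (\ref{X}),
\begin{equation}\label{sharp}
\left|\ln\frac{M_\nu}{M_e}\right|\le\frac{\tau+1}{2}
\left[\ln\frac{1}{1-\epsilon_0}+\tau(\epsilon_1+\eta)\right].
\end{equation}
The intervals in Eqs.(\ref{crude}) and (\ref{sharp}) contain 1 and hold
at every momentum. They therefore also contain $\mu_\nu/\mu_e$.

\par Take $\mu_e=0.511$\,MeV and $\alpha\le1/128$. Then $L<24.19$,
$\epsilon_0<0.0677$, $-\ln(1-\epsilon_0)<0.0702$ and
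$\epsilon_1<0.0176$. For $\tau=2.6$ and $\eta\le0.003$, the right side of
Eq.(\ref{sharp}) is less than $0.2228<\ln1.25$. This proves:

\par (III) {\em Let $N$ and $W$ obey Eqs.(\ref{KL}) and (\ref{tau}) with
$\tau=2.6$, let $\alpha\le1/128$, and let $\Lambda$ and $m\ge0$ be
arbitrary. If the stable solution has $\mu_e=0.511$\,MeV, then}
\begin{equation}\label{r1}
0.137<\mu_\nu/\mu_e<6.9 .
\end{equation}
{\em If in addition $\eta\le0.003$, then}
\begin{equation}\label{r2}
0.8<\mu_\nu/\mu_e<1.25 .
\end{equation}

\par The additional condition is weak. Eq.(\ref{tree}) gives
$\eta<0.0021\,\bar M^2/M_W^2$. It is therefore enough that the lepton
mass functions stay below $M_W$, and that the interactions at zero
momentum exceed their tree values by no more than 40\%.

\section{Relation to perturbative estimates}
\par For a light doublet, the leading logarithm of the one-loop
splitting\cite{THW98} gives a mass ratio $1-3\alpha L/4\pi\simeq0.96$,
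inside the range of Eq.(\ref{r2}). Statement (III) shows that this near
degeneracy persists when the interaction is strong enough to create the
mass, where a loop expansion is unavailable.

\par The small ratio of ref.\cite{NES07} results from unequal cutoffs.
The photon loop was cut off near $\exp(287)$ electron masses, and the
$W$ loop at a width $\Gamma=2.64$\,GeV. The latter choice multiplies the
$W$ propagator by $\Gamma^2/(q^2+M_W^2+\Gamma^2)<1.1\times10^{-3}$ at all
spacelike momenta, including zero. A decay width does not have this
effect. It spreads the weight $\rho$ in Eq.(\ref{KL}). If even half of
the weight $g^2/2$ remains at $s\le2M_W^2$, then $W(q^2)$ is everywhere
at least one quarter of its tree value.

\section{Consequences and conclusions}
\par In the rainbow approximation, self-interaction mass is unambiguous.
A positive interaction and a cutoff determine one stable propagator, up
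to chiral reflection. Generations cannot be identified with different
solutions of this equation, because all the others are unstable. When
both lepton chiralities are doublets, $W$ exchange passes the electron
mass on to the neutrino. For the interactions of (III), the Euclidean
neutrino mass exceeds 70\,keV, five orders of magnitude above the
laboratory limit on the rest mass. Under the condition on $\eta$ it lies
between 0.40 and 0.64\,MeV. The mechanism therefore does not explain a
light neutrino.

\par These conclusions concern Eq.(\ref{DS}), which omits vertex
corrections. Existence has been proved at finite cutoff only, so
ref.\cite{ROB26} remains complementary in that respect. The mass bounds
are uniform in the cutoff, but refer to Euclidean masses in Feynman
gauge and not to pole masses. Generations realized as composite states
or as several poles of one propagator are not excluded, and the scalar
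boson mass has not been considered.

\end{document}
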